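\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Rn{{{\mathbb R}^n}}
\def\Tn{{{\mathbb T}^n}}
\def\Zn{{{\mathbb Z}^n}}
\def\irm{{\rm i}}
\def\erm{{\rm e}}
\def\drm{\,{\rm d}}
\def\dslash{\,{\rm d}\llap{\raisebox{.9ex}{$\scriptstyle-\!$}}}
\def\FTT{{\mathcal F}_{\Tn}}
\def\jp#1{{\langle{#1}\rangle}}

\begin{document}

\title{Composition of operators on the torus by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Ruzhansky and Turunen on the
composition of a pseudo-differential operator with a Fourier series
operator on $\Tn=(\R/2\pi\mathbb Z)^n$. The kernel is cut once, at
distance $\jp{\xi}^{-1/2}$ from the diagonal. The outer part is
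negligible, and the inner part, after rescaling, is expanded by
Taylor's formula alone. Their theorems on the correspondence between
toroidal and Euclidean symbols and on $L^2$-boundedness are also
proved in full.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the global calculus on the torus developed
by Ruzhansky and Turunen in \cite{RT}. That calculus rests on the
correspondence between toroidal and Euclidean symbols
\cite[Theorem 5.2]{RT}. It leads to a formula for the composition $PT$
of a pseudo-differential operator with a Fourier series operator
\cite[Theorem 8.4]{RT}, and it is accompanied by an $L^2$ estimate
\cite[Theorem 9.2]{RT}. The composition theorem has by far the hardest
proof, and we regard it as the main result. We prove all three theorems
at full strength, using only basic Fourier analysis.

The amplitude of $PT$ is
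$\erm^{-\irm\phi}P(\erm^{\irm\phi}a)$, where the phase $\phi$ has size
$\lambda=\jp{\xi}$. Expansions of such expressions go back to
H\"ormander \cite{H}; see also Kumano-go \cite{K}. One way to obtain
them is to localize in space and in frequency, estimate the discarded
pieces, and apply the stationary phase theorem in $2n$ variables; see
e.g.\ \cite{GS,Y}. The proof in \cite{RT} follows a more direct route,
that of Ruzhansky and Sugimoto \cite{RS}, of which later variants are
found in \cite{RRS,CISY}. It cuts off at a small fixed distance from
the diagonal, expands the symbol, and splits the remainder again in
frequency. The resulting three regions require a summation by parts,
three different integration by parts operators, a periodization
theorem, and growth estimates for the derivatives of $\erm^{\irm\Psi}$,
where $\Psi$ is the nonlinear part of the phase.

Most of this work arises because $\erm^{\irm\Psi}$ still oscillates
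rapidly on a ball of fixed radius. We cut at radius $\lambda^{-1/2}$
instead. Inside this ball $\Psi$ is bounded, and so are all its
derivatives in the rescaled variable. The symbol is then being
integrated against a bounded family of Schwartz functions, and Taylor's
formula gives the terms and the remainder together. Outside the ball
each integration by parts gains $\lambda^{-1}$ and loses only
$\lambda^{1/2}$. There is no splitting in frequency, no stationary
phase, no periodization and no small constant to choose, and the
integrals to be estimated converge absolutely.

The scale $\lambda^{-1/2}$ is familiar from the wave packets of
C\'ordoba and Fefferman \cite{CF}, and it is standard to expand a symbol
about the centre of a coherent state; see e.g.\ \cite[Lemma 2.4]{V}.
Our contribution is the observation that a single such packet carries
the whole expansion of the composition. We do not know of an earlier
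proof along these lines.

For the other two theorems we claim less. Our extension of a symbol is
the band-limited interpolation of \cite{RT}, which was used for $n=1$
in \cite{TV} and whose idea is tentatively attributed to Y.~Meyer in
\cite{RT07}. The simplification is that one identity,
$\triangle^\alpha=A^\alpha\partial^\alpha$ with $A^\alpha$ an averaging
operator, yields restriction, existence and uniqueness alike. For the
$L^2$ estimate we keep the integration by parts of \cite{RT}, but
replace Cotlar's lemma by the classical Schur test.

Section \ref{S:prelim} recalls the symbol classes and the kernel of a
pseudo-differential operator. Section \ref{S:ext} treats the extension
of symbols, Section \ref{S:comp} the composition theorem, and Section
\ref{S:L2} the $L^2$ estimate. Results of \cite{RT} are numbered as in
the arXiv version of May 2008.

We write $\jp{\xi}=(1+|\xi|^2)^{1/2}$, $D=-\irm\partial$ and
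$\dslash x=(2\pi)^{-n}\drm x$. The forward differences are
$\triangle_jf(\xi)=f(\xi+e_j)-f(\xi)$ and
$\triangle^\alpha=\triangle_1^{\alpha_1}\cdots\triangle_n^{\alpha_n}$.
Functions on $\Tn$ are identified with periodic functions on $\Rn$.
Constants may depend on the data and on the orders of derivatives and
expansions, but never on the space or frequency variables.

\section{Preliminaries}\label{S:prelim}

The Fourier transforms on $\Rn$ and on $\Tn$ are
\[
 \widehat f(\eta)=\int_\Rn \erm^{-\irm w\cdot\eta}f(w)\dslash w,
 \qquad
 \FTT u(k)=\int_\Tn \erm^{-\irm x\cdot k}u(x)\dslash x .
\]
The class $S^m_{\rho,\delta}(\Tn\times\Rn)$ is defined by the estimates
\[
 |\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|
 \le C_{\alpha\beta}\jp{\xi}^{m-\rho|\alpha|+\delta|\beta|}
 \quad\text{for all }\alpha,\beta .
\]
Taking $\xi\in\Zn$ and replacing $\partial_\xi^\alpha$ by
$\triangle_\xi^\alpha$ gives the toroidal class
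$S^m_{\rho,\delta}(\Tn\times\Zn)$. We put $S^m=S^m_{1,0}$ and
$S^{-\infty}=\bigcap_mS^m$. A toroidal symbol $\widetilde p$ defines a
continuous operator on $C^\infty(\Tn)$ by
\[
 \widetilde p(X,D)u(x)=\sum_{k\in\Zn}\erm^{\irm x\cdot k}\,
 \widetilde p(x,k)\,\FTT u(k).
\]

For $p\in S^\ell(\Tn\times\Rn)$, let $K(x,\cdot)$ be the Fourier
transform of the tempered distribution $p(x,\cdot)$. Thus
$\jp{K(x,\cdot),f}=\int p(x,\eta)\widehat f(\eta)\drm\eta$ for Schwartz
functions $f$. The following facts are standard.

\begin{lemma}\label{L:kernel}
Fix an integer $d>n+|\ell|$. The kernel $K(x,w)$ is smooth for
$w\ne0$, and
\begin{equation}\label{E:K}
 |\partial_x^\beta\partial_w^\gamma K(x,w)|\le C|w|^{-d-|\gamma|}.
\end{equation}
Let $\widetilde p=p|_{\Tn\times\Zn}$, and let
$\kappa\in C_0^\infty(\Rn)$ equal $1$ near $0$. For
$u\in C^\infty(\Tn)$, with $u_x(w)=u(x+w)$, we have
\begin{equation}\label{E:split}
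 \widetilde p(X,D)u(x)=\int_\Rn(1-\kappa(w))K(x,w)u_x(w)\drm w
 +\int_\Rn p(x,\eta)\,\widehat{\kappa u_x}(\eta)\drm\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $|\nu|=d+|\gamma|$. Up to a constant factor,
$w^\nu\partial_x^\beta\partial_w^\gamma K$ is the Fourier transform of
$\partial_\eta^\nu(\eta^\gamma\partial_x^\beta p)
=O(\jp{\eta}^{\ell-d})$. It is therefore bounded and continuous, which
gives the smoothness and \eqref{E:K}.

Hence $K(x,\cdot)$ is the sum of the integrable function $(1-\kappa)K$
and the compactly supported distribution $\kappa K$. The right side of
\eqref{E:split} is the value of this sum on $u_x$. By Fourier inversion
its value on $\erm^{\irm w\cdot k}$ is $p(x,k)$. So \eqref{E:split}
holds for trigonometric polynomials, and by continuity for all $u$.
\end{proof}

\section{Extension of symbols from the lattice}\label{S:ext}

In the composition formula a toroidal symbol has to be evaluated off
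the lattice. The next result, which is \cite[Theorem 5.2]{RT}, makes
this possible.

\begin{theorem}[Extension]\label{T:ext}
Let $0<\rho\le1$ and $0\le\delta\le1$. A function $\widetilde a$ belongs
to $S^m_{\rho,\delta}(\Tn\times\Zn)$ if and only if it is the
restriction of some $a\in S^m_{\rho,\delta}(\Tn\times\Rn)$. Any two such
extensions differ by an element of $S^{-\infty}(\Tn\times\Rn)$.
\end{theorem}

\begin{proof}
Put $A_jf(\xi)=\int_0^1f(\xi+te_j)\drm t$ and
$A^\alpha=A_1^{\alpha_1}\cdots A_n^{\alpha_n}$. Then $A^\alpha f(\xi)$
is an average of values of $f$ within distance $|\alpha|$ of $\xi$, and
the fundamental theorem of calculus gives
\begin{equation}\label{E:avg}
 \triangle^\alpha=A^\alpha\partial^\alpha .
\end{equation}

\smallskip
1. Restriction. The weights $\jp{\xi}$ and $\jp{\eta}$ are comparable
when $|\xi-\eta|$ is bounded. So by \eqref{E:avg} the Euclidean symbol
estimates imply the toroidal ones.

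\smallskip
2. Existence. Take $g\in C_0^\infty((-\pi,\pi)^n)$ with
$\widehat g(0)=1$, and set
\[
 \psi(\xi)=\widehat g(\xi)\prod_{j=1}^n\frac{\sin\pi\xi_j}{\pi\xi_j},
 \qquad
 a(x,\xi)=\sum_{k\in\Zn}\psi(\xi-k)\,\widetilde a(x,k).
\]
Since $\psi(0)=1$ and $\psi$ vanishes at the other lattice points, $a$
extends $\widetilde a$. Moreover $\psi=\widehat h$, where
$h=(2\pi)^{-n}g*1_{[-\pi,\pi]^n}\in C_0^\infty((-2\pi,2\pi)^n)$.
Applying $A_j$ to $\widehat h$ multiplies $h(w)$ by
$(1-\erm^{-\irm w_j})/(\irm w_j)$, a smooth function without zeros in
$|w_j|<2\pi$. Dividing $h$ by these factors, we get
$\psi=A^\alpha\psi_\alpha$ for a Schwartz function $\psi_\alpha$. By
\eqref{E:avg}, $\partial^\alpha\psi=\triangle^\alpha\psi_\alpha$, and a
shift of the summation index yields
\[
 \partial_\xi^\alpha\partial_x^\beta a(x,\xi)
 =\sum_{k\in\Zn}\psi_\alpha(\xi-k)\,
 \triangle_k^\alpha\partial_x^\beta\widetilde a(x,k).
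\]
With $\sigma=m-\rho|\alpha|+\delta|\beta|$, Peetre's inequality
$\jp{k}^\sigma\le C\jp{\xi}^\sigma\jp{\xi-k}^{|\sigma|}$ bounds this sum
by $C\jp{\xi}^\sigma$.

\smallskip
3. Uniqueness. Suppose that $b\in S^\mu_{\rho,\delta}(\Tn\times\Rn)$
vanishes on $\Tn\times\Zn$. Let
$f=\partial_\xi^\alpha\partial_x^\beta b(x,\cdot)$, and let $k$ be a
lattice point nearest to $\xi$. By \eqref{E:avg}, $A^\alpha f(k)=0$.
Hence, with $R=|\alpha|+\sqrt n$,
\[
 |f(\xi)|=|f(\xi)-A^\alpha f(k)|
 \le R\sup_{|\eta-\xi|\le R}|\nabla f(\eta)|
 \le C\jp{\xi}^{\mu-\rho-\rho|\alpha|+\delta|\beta|}.
\]
Thus $b\in S^{\mu-\rho}_{\rho,\delta}$. Since $\rho>0$, iteration gives
$b\in S^{-\infty}$.
\end{proof}

\section{Composition with Fourier series operators}\label{S:comp}

Let $\phi:\Rn\times\Zn\to\R$ be smooth in $x$, with
$\erm^{\irm\phi(x,\xi)}$ being $2\pi$-periodic in $x$. Then
$\nabla_x\phi$ is periodic too. The Fourier series operator with phase
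$\phi$ and amplitude $a\in C^\infty(\Tn\times\Tn\times\Zn)$ is
\begin{equation}\label{E:T}
 Tu(x)=\sum_{\xi\in\Zn}\int_\Tn
 \erm^{\irm(\phi(x,\xi)-z\cdot\xi)}a(x,z,\xi)\,u(z)\dslash z .
\end{equation}
The nonlinear part of the phase at $x$ is denoted by
\[
 \Psi(x,y,\xi)=\phi(y,\xi)-\phi(x,\xi)-(y-x)\cdot\nabla_x\phi(x,\xi).
\]

\begin{theorem}[Composition $PT$]\label{T:PT}
Assume that
\begin{equation}\label{E:phase}
 C_0^{-1}\jp{\xi}\le\jp{\nabla_x\phi(x,\xi)}\le C_0\jp{\xi},
 \qquad
 |\partial_x^\beta\phi(x,\xi)|\le C_\beta\jp{\xi}\quad(|\beta|\ge1),
\end{equation}
and that
$|\partial_x^\beta\partial_z^\gamma a(x,z,\xi)|
\le C_{\beta\gamma}\jp{\xi}^m$ for all $\beta,\gamma$. Let
$P=\widetilde p(X,D)$ with $\widetilde p\in S^\ell(\Tn\times\Zn)$, and
let $p\in S^\ell(\Tn\times\Rn)$ be any extension of $\widetilde p$. Then
for $u\in C^\infty(\Tn)$,
\begin{equation}\label{E:PT}
 PTu(x)=\sum_{\xi\in\Zn}\int_\Tn
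 \erm^{\irm(\phi(x,\xi)-z\cdot\xi)}c(x,z,\xi)\,u(z)\dslash z,
\end{equation}
where
$|\partial_x^\beta\partial_z^\gamma c(x,z,\xi)|\le C\jp{\xi}^{m+\ell}$
for all $\beta,\gamma$. Moreover $c\sim\sum_\alpha c_\alpha$ with
\[
 c_\alpha(x,z,\xi)=\frac{\irm^{-|\alpha|}}{\alpha!}\,
 (\partial_\eta^\alpha p)(x,\nabla_x\phi(x,\xi))\,
 \partial_y^\alpha\big[\erm^{\irm\Psi(x,y,\xi)}a(y,z,\xi)\big]\big|_{y=x},
\]
in the sense that for all $M\ge0$ and all $\beta,\gamma$,
\begin{equation}\label{E:rem}
 \Big|\partial_x^\beta\partial_z^\gamma
 \Big(c-\sum_{|\alpha|<M}c_\alpha\Big)(x,z,\xi)\Big|
 \le C\jp{\xi}^{m+\ell-M/2}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 8.4]{RT}, where the integral in
\eqref{E:PT} is misprinted as one over $\Rn$. The additional hypothesis
made there on $\partial_x^\alpha\triangle_\xi^\beta\phi$ is not needed.
The comment on classes of type $(\rho,\delta)$ that follows the
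statement in \cite{RT} is not part of that theorem or of its proof, and
we do not consider it.

\begin{proof}
Integration by parts in $z$ shows that
$\int\erm^{-\irm z\cdot\xi}a(x,z,\xi)u(z)\dslash z$ and its
$x$-derivatives decay rapidly in $\xi$. The derivatives of
$\erm^{\irm\phi}$ grow polynomially, so \eqref{E:T} converges in
$C^\infty(\Tn)$. We may therefore apply $P$ under the sum and the
integral, and \eqref{E:PT} holds with the smooth periodic amplitude
\[
 c(x,z,\xi)=\erm^{-\irm\phi(x,\xi)}\,
 P\big[\erm^{\irm\phi(\cdot,\xi)}a(\cdot,z,\xi)\big](x).
\]
It remains to prove \eqref{E:rem}, whose case $M=0$ is the bound on
$c$. Both $c$ and $c_\alpha$ are linear in $a(\cdot,z,\xi)$. Replacing
$a$ by $\jp{\xi}^{-m}\partial_z^\gamma a$, we may take $m=0$ and
$\gamma=0$. We drop $z$ and $\xi$ from the notation and put
\[
 \lambda=\jp{\xi},\qquad r=\sqrt\lambda,\qquad v(x)=\nabla\phi(x).
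\]

Fix $\chi\in C_0^\infty(\Rn)$ with $\chi(s)=1$ for $|s|\le1$ and
$\chi(s)=0$ for $|s|\ge2$, and define
\begin{align*}
 F(x,w)&=(1-\chi(rw))\,K(x,w)\,a(x+w),\\
 G_x(s)&=\chi(s)\,\erm^{\irm\Psi(x,x+s/r)}\,a(x+s/r).
\end{align*}
The function
$\chi(rw)\erm^{\irm(\phi(x+w)-\phi(x))}a(x+w)
=\erm^{\irm w\cdot v(x)}G_x(rw)$ of $w$ has Fourier transform
$r^{-n}\widehat{G_x}((\eta-v(x))/r)$. So \eqref{E:split} with
$\kappa(w)=\chi(rw)$ gives $c=c^I+c^{II}$, where
\begin{align*}
 c^I(x)&=\int_\Rn\erm^{\irm(\phi(x+w)-\phi(x))}F(x,w)\drm w,\\
 c^{II}(x)&=\int_\Rn p(x,v(x)+r\theta)\,\widehat{G_x}(\theta)\drm\theta.
\end{align*}

\smallskip
1. The outer part. On the support of $F$ we have $|w|^{-1}\le r$. Hence
\eqref{E:K} gives
$|\partial_x^\beta\partial_w^\nu F|\le Cr^{|\nu|}|w|^{-d}$, and since
$d>n$,
\[
 \|\partial_x^\beta\partial_w^\nu F(x,\cdot)\|_{L^1(\Rn)}
 \le Cr^{d+|\nu|}.
\]
The operator
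\[
 L=\frac{1+v(x+w)\cdot D_w}{\jp{v(x+w)}^2}
\]
leaves $\erm^{\irm\phi(x+w)}$ unchanged. By \eqref{E:phase}, its
coefficients and all their derivatives are $O(\lambda^{-1})$.
Integrating by parts $N$ times replaces $F$ by $({}^tL)^NF$, all of whose
$x$-derivatives have $L^1$ norm $O(\lambda^{-N}r^{d+N})=O(r^{d-N})$.
Each $x$-derivative of the exponential costs at most a factor
$C\lambda$. Therefore
\[
 |\partial_x^\beta c^I(x)|\le C\lambda^{|\beta|}r^{d-N}
 \quad\text{for every }N,
\]
and $c^I$ is negligible in \eqref{E:rem}.

\smallskip
2. The inner part. By Taylor's formula,
\[
 \Psi(x,x+s/r)=\int_0^1(1-t)\;s\cdot\frac{\phi''(x+ts/r)}{\lambda}\,s\drm t .
\]
By \eqref{E:phase}, this real function and all its derivatives in
$(x,s)$ are bounded for $|s|\le2$, uniformly in $\lambda$. The same is
then true of $G_x(s)$, which vanishes for $|s|\ge2$. Consequently
\begin{equation}\label{E:G}
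 |\partial_x^\beta\widehat{G_x}(\theta)|\le C\jp{\theta}^{-N}
 \quad\text{for every }N.
\end{equation}

We next check that, for any $q\in S^\mu(\Tn\times\Rn)$,
\begin{equation}\label{E:q}
 \big|\partial_x^\beta\big[q(x,v(x)+r\theta)\big]\big|
 \le C\lambda^\mu\jp{\theta}^{2|\mu|+2|\beta|}.
\end{equation}
Let $\eta=v(x)+r\theta$. Then $\jp{\eta}\le C\lambda\jp{\theta}$. Also
\[
 \lambda\le C_0\jp{\eta}+C_0r|\theta|
 \le C_0\jp{\eta}+\tfrac12\lambda+\tfrac12C_0^2|\theta|^2,
\]
so that $\lambda\le C\jp{\eta}\jp{\theta}^2$. Thus
$\jp{\eta}^\sigma\le C\lambda^\sigma\jp{\theta}^{2|\sigma|}$ for each
real $\sigma$. By the chain rule, the derivative in \eqref{E:q} is a sum
of terms, each a symbol of order $\mu-j$ evaluated at $(x,\eta)$ times
$j$ derivatives of $v$, with $0\le j\le|\beta|$. Each of these $j$
factors is $O(\lambda)$, and \eqref{E:q} follows.

Now expand
\[
 p(x,v+r\theta)=\sum_{|\alpha|<M}\frac{(r\theta)^\alpha}{\alpha!}
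 (\partial_\eta^\alpha p)(x,v)+R_M(x,\theta).
\]
Here $R_0=p(x,v+r\theta)$, and for $M\ge1$,
\[
 R_M(x,\theta)=M\sum_{|\alpha|=M}\frac{(r\theta)^\alpha}{\alpha!}
 \int_0^1(1-t)^{M-1}(\partial_\eta^\alpha p)(x,v+rt\theta)\drm t .
\]
Fourier inversion gives
\[
 \int_\Rn(r\theta)^\alpha\widehat{G_x}(\theta)\drm\theta
 =r^{|\alpha|}D_s^\alpha G_x(0)
 =D_y^\alpha\big[\erm^{\irm\Psi(x,y)}a(y)\big]\big|_{y=x},
\]
so the Taylor polynomial contributes exactly
$\sum_{|\alpha|<M}c_\alpha$ to $c^{II}$. By \eqref{E:q} with
$\mu=\ell-M$, each $x$-derivative of $R_M$ is bounded by
$Cr^M\lambda^{\ell-M}=C\lambda^{\ell-M/2}$ times a power of
$\jp{\theta}$. Together with \eqref{E:G} this yields
\[
 \Big|\partial_x^\beta\int_\Rn R_M(x,\theta)\,\widehat{G_x}(\theta)
 \drm\theta\Big|\le C\lambda^{\ell-M/2},
\]
which proves \eqref{E:rem}.
\end{proof}

\begin{rem}
The orders of the individual terms need no separate count of
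derivatives of $\erm^{\irm\Psi}$. With the normalization $m=0$ we have
\[
 \alpha!\,c_\alpha=r^{|\alpha|}(\partial_\eta^\alpha p)(x,v)\,
 D_s^\alpha G_x(0).
\]
By \eqref{E:q} at $\theta=0$, this is $O(\lambda^{\ell-|\alpha|/2})$
together with all its $x$-derivatives.
\end{rem}

\section{Boundedness on $L^2$}\label{S:L2}

We finish with the $L^2$ estimate. Here only finitely many derivatives
of the phase and amplitude are required.

\begin{theorem}[$L^2$-boundedness]\label{T:L2}
Let $a:\Tn\times\Zn\to\mathbb C$ and $\phi:\Rn\times\Zn\to\R$, with
$\erm^{\irm\phi(x,k)}$ being $2\pi$-periodic in $x$. Assume that for all
$x$, all $k,l\in\Zn$ and $j=1,\dots,n$,
\begin{gather*}
 |\partial_x^\alpha a(x,k)|\le C\quad(|\alpha|\le n+1),\qquad
 |\partial_x^\alpha\triangle_j\phi(x,k)|\le C\quad(1\le|\alpha|\le n+2),\\
 |\nabla_x\phi(x,k)-\nabla_x\phi(x,l)|\ge C^{-1}|k-l|.
\end{gather*}
Then $Tu(x)=\sum_{k}\erm^{\irm\phi(x,k)}a(x,k)\,\FTT u(k)$ extends to a
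bounded operator on $L^2(\Tn)$.
\end{theorem}

Since $n+2\le2n+1$, this contains \cite[Theorem 9.2]{RT}, which assumes
$2n+1$ derivatives of both $a$ and $\triangle_j\phi$. The choice
$\phi=x\cdot k$ gives \cite[Theorem 9.1]{RT}.

\begin{proof}
Put $f_k=\erm^{\irm\phi(\cdot,k)}a(\cdot,k)$, and for $k\ne l$ let
$\Phi=\phi(\cdot,k)-\phi(\cdot,l)$. Summing differences along a shortest
lattice path gives $|\partial^\alpha\Phi|\le C|k-l|$ for
$1\le|\alpha|\le n+2$. So the periodic vector field
$V=\nabla\Phi/|\nabla\Phi|^2$ and its derivatives up to order $n+1$ are
$O(|k-l|^{-1})$. Since $V\cdot D$ leaves $\erm^{\irm\Phi}$ unchanged,
$n+1$ integrations by parts give
\[
 |(f_k,f_l)_{L^2}|\le C\jp{k-l}^{-n-1},
\]
and this is trivial for $k=l$. For any finitely supported sequence
$(b_k)$ we obtain
\[
 \Big\|\sum_kb_kf_k\Big\|_{L^2}^2
 \le C\sum_{k,l}\jp{k-l}^{-n-1}\big(|b_k|^2+|b_l|^2\big)
 \le C\sum_k|b_k|^2 .
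\]
Take $b_k=\FTT u(k)$, apply Parseval's identity, and extend from
trigonometric polynomials by density.
\end{proof}

\end{document}
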